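\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\ran}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\E}{\mathbb E}
\newcommand{\nb}{\mathcal N}
\newcommand{\B}{\mathcal B}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nilpotency and chromatic number]{The generating graph of a finite group:\\ nilpotency and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be finite 2-generated groups with isomorphic generating graphs. We prove that if $G$ is nilpotent, then so is $H$. This answers a question of Grazian, Lucchini and Monetta. We also prove that the chromatic number of the generating graph of a non-cyclic 2-generated finite soluble group equals the least number of proper subgroups needed to cover the group. This was known for groups of Fitting height at most~2.
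\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. The generating graph $\Gamma(G)$ of a group $G$ has vertex set $G$, and two distinct elements are joined when they generate $G$. It is natural to ask which properties of a 2-generated group can be read from this graph. Grazian, Lucchini and Monetta \cite[Question 1.1 and Section 5]{GLM} asked whether nilpotency is one of them: if $\Gamma(H)\cong\Gamma(G)$ and $G$ is nilpotent, must $H$ be nilpotent? They proved this when $H$ is assumed to be supersoluble, and left the problem open even for soluble $H$. Earlier, Acciarri and Lucchini \cite{AL} had shown that nilpotency can be recognized from a much larger family of graphs, which records the generating tuples of every length. We show that the generating graph alone is enough.

\begin{thm}\label{nilp}
Let $G$ be a 2-generated finite nilpotent group and let $H$ be a finite group. If $\Gamma(H)\cong\Gamma(G)$, then $H$ is nilpotent.
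\end{thm}

The proof does not use the classification of the finite simple groups. Harper and Lucchini \cite[Section 2]{HL} proved that two 2-generated nilpotent groups have isomorphic generating graphs exactly when they have the same order and isomorphic Frattini quotients. Thus Theorem \ref{nilp} gives a complete list of the groups that share their generating graph with a given nilpotent group.

\begin{cor}
Let $G$ be a 2-generated finite nilpotent group. A finite group $H$ satisfies $\Gamma(H)\cong\Gamma(G)$ if and only if $|H|=|G|$ and $H/\frat(H)\cong G/\frat(G)$.
\end{cor}

Our second result concerns colourings. Let $G$ be non-cyclic and 2-generated. Write $\omega(G)$ and $\chi(G)$ for the clique number and the chromatic number of $\Gamma(G)$, and $\sigma(G)$ for the least number of proper subgroups whose union is $G$. A proper subgroup contains no edge, so
\begin{equation}\label{chain}
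\omega(G)\leq\chi(G)\leq\sigma(G).
\end{equation}
For soluble $G$, Tomkinson \cite{Tom} proved that $\sigma(G)=q+1$, where $q$ is the least order of a chief factor with more than one complement. Lucchini and Mar\'oti \cite{LM} proved that the three numbers in (\ref{chain}) coincide if $G$ has Fitting height at most~2. We determine the chromatic number with no restriction on the Fitting height.

\begin{thm}\label{chrom}
Let $G$ be a non-cyclic 2-generated finite soluble group, and let $q$ be the least order of a chief factor of $G$ with more than one complement. Then
$$\chi(G)=\sigma(G)=q+1.$$
The fractional chromatic number of $\Gamma(G)$ is also equal to $q+1$.
\end{thm}

We do not decide whether the first inequality in (\ref{chain}) can be strict for a soluble group (see \cite[Question 4]{HL}).

Both proofs start from the method by which Lucchini \cite{Luc} bounded the distance between non-isolated vertices of $\Gamma(G)$ for soluble $G$. That method lifts edges from a quotient at random, and it rests on two facts. First, all the neighbours of the image of a vertex lift to neighbours of that vertex in the same number of ways. Second, the lifts across a crown correspond to the completions of a block matrix to an invertible one. We apply these facts to eigenvalues of random walks. The first shows that the walk on a generating graph inherits the eigenfunctions of every quotient, and this leads to Theorem \ref{nilp}. The second allows us to bound the new eigenvalues that appear when a walk is lifted. Theorem \ref{chrom} then follows from a weighted form of Hoffman's bound \cite{Hof}.

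\section{Proof of Theorem \ref{nilp}}

For a 2-generated group $X$, possibly cyclic, and $x\in X$, set
$$\nb_X(x)=\{y\in X\mid\langle x,y\rangle=X\},\qquad V(X)=\{x\in X\mid\nb_X(x)\neq\emptyset\}.$$
We define an operator $T_X$ on the real functions on $V(X)$ by
$$(T_Xf)(x)=\frac1{|\nb_X(x)|}\sum_{y\in\nb_X(x)}f(y).$$
We need the following form of a lemma of Gasch\"utz \cite{Ga} (see \cite[Lemma 6]{CL} and \cite[Section 2]{Luc}). We include its short proof.

\begin{lemma}\label{gas}
Let $N$ be a normal subgroup of a 2-generated group $X$.
\begin{enumerate}
\item Every generating pair of $X/N$ lifts to a generating pair of $X$.
\item If $x\in V(X)$, then the natural map $\nb_X(x)\to\nb_{X/N}(xN)$ is surjective and all its fibres have the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\langle x,y\rangle N=X$, and let $\mu$ be the M\"obius function of the subgroup lattice. The numbers of generating pairs in $xN\times yN$ and in $\{x\}\times yN$ are, respectively,
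$$\sum_{YN=X}\mu(Y,X)|Y\cap N|^2\quad\text{ and }\quad\sum_{YN=X,\ x\in Y}\mu(Y,X)|Y\cap N|.$$
The first does not depend on $(x,y)$, so it is positive because $X$ is 2-generated. The second does not depend on $y$, so it is positive if $x\in V(X)$.
\end{proof}

\begin{cor}\label{eigen}
Let $M$ be a normal subgroup of prime index $p$ in a 2-generated group $X$. Define $f_M$ on $V(X)$ by $f_M(x)=p$ if $x\in M$ and $f_M(x)=-1$ otherwise. Then $M\cap V(X)\neq\emptyset$ and $T_Xf_M=-f_M/p$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{gas}(1). If $x\in M\cap V(X)$, then $\nb_X(x)$ misses $M$, so $(T_Xf_M)(x)=-1$. If $x\in V(X)\setminus M$, then by Lemma \ref{gas}(2) the set $\nb_X(x)$ is evenly distributed among the $p$ cosets of $M$, so $(T_Xf_M)(x)=(p-(p-1))/p=1/p$.
\end{proof}

Identifying the vertices with the same neighbours gives the reduced generating graph of \cite{CLR}. The next lemma controls the kernel of the conjugation action on this graph.

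\begin{lemma}\label{kernel}
Let $K$ be a normal subgroup of a 2-generated group $X$. Suppose that $\langle x^k,y\rangle=X$ whenever $\langle x,y\rangle=X$ and $k\in K$. Then $[K,X]\leq\frat(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{gas}(1) the hypothesis passes to quotients. Since $\frat(X)$ is the intersection of the cores of the maximal subgroups, it suffices to show that $[K,X]=1$ when $X$ has a core-free maximal subgroup $M$. We may assume that $K$ contains a minimal normal subgroup $N$ of $X$, so that $X=MN$. If $N$ is central, then $M$ is normal, hence trivial, and $X$ is abelian. So we assume that $N$ is not central and look for a contradiction.

Let $\langle x,y\rangle=X$ and $n\in N$. Then the pairs $(x,y^n)$, $(xy^n,y^n)$ and $(xy^n,y)$ generate $X$, each because the previous one does. Thus $\nb_X(y)$ is invariant under right multiplication by $\langle y^n\mid n\in N\rangle$, which contains $[N,y]$. By symmetry,
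\begin{equation}\label{move}
\langle x,y\rangle=X\quad\Longrightarrow\quad x[N,y]\subseteq\nb_X(y)\ \text{ and }\ y[N,x]\subseteq\nb_X(x).
\end{equation}
Fix a generating pair $(x,y)$. There are two cases.

\smallskip
\noindent a) $N$ is abelian. Then $N=[N,X]=[N,x][N,y]$, and $x[N,x]$ is the set of $N$-conjugates of $x$. The hypothesis and (\ref{move}) give $xN\subseteq\nb_X(y)$. Hence we may replace $x$ by an element of $xN\cap M$ and still have a generating pair. In the same way we may then replace $y$ by an element of $yN\cap M$. This is impossible, since $M\neq X$.

\smallskip
\noindent b) $N=S_1\times\dots\times S_t$, where the $S_i$ are isomorphic non-abelian simple groups. For $z\in X$, the subgroup $[N,z]$ is normal in $N$ and contains every $S_i$ that is not centralized by $z$. Call $z$ \emph{full} if it centralizes no $S_i$; in that case $[N,z]=N$. If $z\in X$ is arbitrary, and $u\in N$ has non-trivial components exactly in the factors centralized by $z$, then $zu$ is full.

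Let $P\neq1$ be a Sylow subgroup of $N$ and let $Y$ be its normalizer in $X$. Then $Y\neq X$, and $YN=X$ by the Frattini argument. Choose $x_0\in xN\cap Y$ and $y_0\in yN\cap Y$. As $P$ meets every $S_i$ non-trivially, we can multiply $x_0$ by an element of $P$ and assume that $x_0$ is full. A factor centralized by $y$ is not centralized by $x$, so it lies in $[N,x]$. By (\ref{move}) we can therefore change $y$ within $yN$ and assume that $y$ is full. Two more applications of (\ref{move}) show that $(x_0,y)$, and then $(x_0,y_0)$, generates $X$. This contradicts $Y\neq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
A non-trivial group is cyclic if and only if its generating graph has no isolated vertex. So we may assume that neither $G$ nor $H$ is cyclic. Note that $H$ is 2-generated, since $\Gamma(H)$ has an edge.

Let $\pi$ be the set of prime divisors of $|G|=|H|$. Write $G/\frat(G)=\prod_{p\in\pi}A_p$ and $\pi=\pi_1\cup\pi_2$, where $A_p\cong C_p$ for $p\in\pi_1$ and $A_p\cong C_p\times C_p$ for $p\in\pi_2$. For $p\in\pi_1$ let $\Omega_p$ consist of the two subgroups of $A_p$, and for $p\in\pi_2$ let it consist of the $p+1$ subgroups of order $p$. For $\alpha\in\Omega_p$, let $w_p(\alpha)$ be the proportion of the elements of $A_p$ that generate $\alpha$.

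The image in $A_p$ of an element of $V(G)$ generates a member of $\Omega_p$. We transport these maps to $V=V(H)$ by the graph isomorphism. This gives a map $\theta=(\theta_p)_{p\in\pi}$ from $V$ to $\prod_p\Omega_p$ with the following properties:
\begin{enumerate}
\item[(i)] $x,y\in V$ generate $H$ if and only if $\theta_p(x)\theta_p(y)=A_p$ for all $p\in\pi$;
\item[(ii)] the fibre of $\theta$ over $(\alpha_p)_{p\in\pi}$ has $|H|\prod_pw_p(\alpha_p)$ elements.
\end{enumerate}
In particular $\theta$ is surjective, and $\nb_H(x)$ is the preimage of a non-empty product set. Comparing the factors of two such sets, we obtain:
\begin{enumerate}
\item[(iii)] for $x,x'\in V$, we have $\nb_H(x)=\nb_H(x')$ if and only if $\theta(x)=\theta(x')$, and $\nb_H(x)\subseteq\nb_H(x')$ implies $\theta_p(x)=\theta_p(x')$ for all $p\in\pi_2$.
\end{enumerate}

We first find the eigenspace $E_p$ of $T_H$ for the eigenvalue $-1/p$, where $p\in\pi$. For a function $g$ on $\Omega_p$, let $(T_pg)(\alpha)$ be the average of $g$, with weights $w_p$, over the $\beta\in\Omega_p$ with $\alpha\beta=A_p$. The matrix of $T_p$ is
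$$\begin{pmatrix}0&1\\1/p&1-1/p\end{pmatrix}\ \text{ if }p\in\pi_1,\qquad\frac{J-I}{p}\ \text{ if }p\in\pi_2,$$
where $J$ is the all-one matrix. In both cases $T_p$ fixes the constants and acts as $-1/p$ on a complement to them. By (i) and (ii), every function in the image of $T_H$ factors through $\theta$, and on the functions that factor through $\theta$ the operator $T_H$ acts as $\bigotimes_pT_p$. The eigenvalues of this tensor product are the numbers $\prod_{p\in\varpi}(-1/p)$ with $\varpi\subseteq\pi$, and different subsets give different numbers. Hence
$$E_p=\{g\circ\theta_p\mid T_pg=-g/p\}.$$
Together with Corollary \ref{eigen}, this gives:
\begin{enumerate}
\item[(iv)] if $M$ is a normal subgroup of index $p$ in $H$, then $M\cap V$ is a non-empty union of fibres of $\theta_p$.
\end{enumerate}

Moreover $\theta_p(x)=\theta_p(y)$ if and only if $f(x)=f(y)$ for all $f\in E_p$. Conjugation by an element of $H$ is an automorphism of $\Gamma(H)$, so it preserves $E_p$ and permutes the fibres of $\theta_p$. Thus $H$ acts on $\Omega_p$ by the rule $\theta_p(x)^h=\theta_p(x^h)$. Let $H_p\leq\perm(\Omega_p)$ be the induced group. If $p\in\pi_1$ then $H_p=1$, because exactly one of the two fibres of $\theta_p$ contains an edge. We also have:
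\begin{enumerate}
\item[(v)] if $p\in\pi_2$ and $H$ has a quotient $C_p\times C_p$, then $H_p=1$;
\item[(vi)] if $2\in\pi_2$, then $|H_2|\leq2$.
\end{enumerate}
To prove (v), note that an element of $V$ has non-trivial image in the quotient $C_p\times C_p$. So the corresponding $p+1$ normal subgroups of index $p$ partition $V$. By (iv), each of them meets $V$ in exactly one of the $p+1$ fibres of $\theta_p$, and therefore these fibres are invariant under conjugation. If (vi) failed, then $H_2\leq\perm(3)$ would have a generating pair containing a 3-cycle. By Lemma \ref{gas}(1) this 3-cycle would be induced by some $x\in V$, whereas $x$ fixes $\theta_2(x)$.

Put $\bar H=H/\frat(H)$. By (i), Lemma \ref{kernel} applies to the kernel of the action of $H$ on $\prod_p\Omega_p$. Consequently
\begin{equation}\label{index}
|\bar H:Z(\bar H)|\quad\text{divides}\quad\prod_{p\in\pi_2}|H_p|.
\end{equation}
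If $H$ has a quotient $C_p\times C_p$ for every $p\in\pi_2$, then $\bar H$ is abelian by (v) and (\ref{index}), and $H$ is nilpotent. Otherwise, let $r$ be the largest prime in $\pi_2$ for which $H$ has no quotient $C_r\times C_r$. We will reach a contradiction.

We claim that $r^2$ divides $|\bar H|$. Let $Y$ be a fibre of $\theta$ on which $\theta_p$ is the trivial subgroup for all $p\in\pi_1$. The set $\nb_H(x)$ depends only on the subgroup $\langle\bar x\rangle$ of $\bar H$. So, by (iii), $Y$ is a union of cosets of $\frat(H)$, and $\bar Y$ is a disjoint union of sets each consisting of all the generators of a cyclic subgroup. By the choice of $r$, the order of each of these cyclic subgroups is divisible by every $p\in\pi_2$ with $p>r$. Hence $|\bar Y|$ is divisible by the product of the numbers $p-1$ for these primes. It follows from (ii) that
$$|\bar H|\ \prod_{p\in\pi_1}\frac1p\ \prod_{p\in\pi_2}\frac1{p^2}\prod_{p\in\pi_2,\ p\leq r}(p-1)$$
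is an integer. The last product is coprime to $r$, and the claim follows.

On the other hand, $r^2$ does not divide $\prod_{p\in\pi_2}|H_p|$. Indeed $H_p=1$ for $p>r$, and $r^2$ does not divide $(r+1)!$. If $p<r$, then $r$ divides $(p+1)!$ only when $(p,r)=(2,3)$, and in that case (vi) applies.

By (\ref{index}), the centre of $\bar H$ has a subgroup $\langle c\rangle$ of order $r$. Since $\frat(\bar H)=1$, we can write $\bar H=\langle c\rangle\times L$. By the choice of $r$, the group $L$ has no quotient of order $r$, so a subgroup of $\bar H$ that projects onto both factors is equal to $\bar H$. Take $\ell\in V(L)$ and let $x,x'\in H$ be preimages of $(1,\ell)$ and $(c,\ell)$. Then $\emptyset\neq\nb_H(x)\subseteq\nb_H(x')$, so $\theta_r(x)=\theta_r(x')$ by (iii). But the preimage of $L$ is a normal subgroup of index $r$ that contains $x$ and not $x'$. This contradicts (iv).
\end{proof}

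\section{Some estimates in linear algebra}\label{linalg}

In \cite[Section 4]{Luc} the question is whether certain block matrices can be completed simultaneously to invertible ones. For Theorem \ref{chrom} we need to know that the two halves of a random completion are nearly independent.

In this section $F$ is a field with $Q$ elements and $M_n(F)$ is the additive group of $n\times n$ matrices over $F$. Functions are complex valued, and $\E$ denotes expectation. The mean and the norm $\|\varphi\|=(\E|\varphi|^2)^{1/2}$ of a function on a finite set refer to the uniform distribution. For $0\leq f<n$ put
$$\rho_f=\left(\frac{Q^f-1}{Q^n-Q^f}\right)^{1/2},\qquad\tau_f=\left(\frac{Q^f}{Q^n-Q^f}\right)^{1/2},$$
and put $\rho_n=\tau_n=0$. The first lemma is a known eigenvalue computation for the disjointness relation on subspaces (see \cite{FW,ST}). We prove it in the form that we need.

\begin{lemma}\label{kneser}
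Let $f+f'\leq n$, and choose $(Z,Z')$ uniformly among the pairs of subspaces of $F^n$ with $\dim Z=f$, $\dim Z'=f'$ and $Z\cap Z'=0$. If $\gamma$ and $\gamma'$ are functions of mean zero on the subspaces of dimension $f$ and $f'$ respectively, then
$$\big|\E\,\gamma(Z)\overline{\gamma'(Z')}\big|\leq\rho_f\rho_{f'}\|\gamma\|\|\gamma'\|.$$
\end{lemma}

\begin{proof}
If $f$ or $f'$ is zero, then one of the two functions vanishes. So we may assume $1\leq f\leq f'$. Let $L_i$ be the space of functions on the $i$-dimensional subspaces. For $h\in L_i$ and $j\geq i$, define $h^{(j)}\in L_j$ by $h^{(j)}(Y)=\sum_{I\leq Y}h(I)$. Call $h\in L_i$ \emph{harmonic} if $\sum_{I\geq J}h(I)=0$ whenever $\dim J<i$. The harmonic functions form the orthogonal complement in $L_i$ of the span of the functions $g^{(i)}$ with $g\in L_k$, $k<i$. Also $(g^{(i)})^{(j)}$ is a multiple of $g^{(j)}$. By induction, $L_f$ is spanned by the functions $h^{(f)}$ with $h\in L_i$ harmonic and $0\leq i\leq f$. These are constant if $i=0$ and have mean zero if $i\geq1$.

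Let $h\in L_i$ be harmonic, with $1\leq i\leq f$. M\"obius inversion in the lattice of subspaces gives
$$\sum_{I\cap Z=0}h(I)=\sum_{J\leq Z}(-1)^{\dim J}Q^{\binom{\dim J}2}\sum_{I\geq J}h(I)=(-1)^iQ^{\binom i2}h^{(f)}(Z).$$
Given $Z$, all the $i$-dimensional subspaces $I$ with $I\cap Z=0$ have the same probability of lying in $Z'$. Counting ordered bases shows that it is $\prod_{s=0}^{i-1}(Q^{f'}-Q^s)/(Q^n-Q^{f+s})$. Therefore
$$\E\big(h^{(f')}(Z')\mid Z\big)=(-1)^i\left(\prod_{s=0}^{i-1}\frac{Q^{f'}-Q^s}{Q^{n-s}-Q^f}\right)h^{(f)}(Z),$$
and the same holds with the roles of $Z$ and $Z'$ exchanged. Let $R\colon L_f\to L_{f'}$ send $\gamma$ to $\E(\gamma(Z)\mid Z')$. Its adjoint $R^*$ is conditional expectation in the other direction, so $R^*R$ multiplies $h^{(f)}$ by
$$\prod_{s=0}^{i-1}\frac{(Q^f-Q^s)(Q^{f'}-Q^s)}{(Q^{n-s}-Q^f)(Q^{n-s}-Q^{f'})}.$$
The factor with $s=0$ is $\rho_f^2\rho_{f'}^2$. Every factor is at most 1, because
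$$Q^{n-s}-Q^f=Q^{f-s}(Q^{n-f}-Q^s)\geq Q^{f'}-Q^s$$
and similarly $Q^{n-s}-Q^{f'}\geq Q^f-Q^s$. Thus $\|R\gamma\|\leq\rho_f\rho_{f'}\|\gamma\|$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For $A\in M_n(F)$ let
$$\B(A)=\left\{B\in M_n(F)\ \Big|\ \ran\begin{pmatrix}A\\B\end{pmatrix}=n\right\}.$$
An element $T$ of the group $M_n(F)$ acts on $\B(A)$ by $B\mapsto B+TA$. If $\psi$ is a character of $M_n(F)$, we say that a function $\varphi$ on $\B(A)$ has \emph{type} $\psi$ when $\varphi(B+TA)=\psi(T)\varphi(B)$ for all $B$ and $T$. Every function on $\B(A)$ is an orthogonal sum of functions of the various types, and a function of non-trivial type has mean zero.

\begin{prop}\label{corr}
Let $A,A'\in M_n(F)$ have ranks $n-f$ and $n-f'$, and suppose that $\ran\begin{pmatrix}A&A'\end{pmatrix}=n$. Choose $(B,B')$ uniformly among the pairs of matrices in $M_n(F)$ with
\begin{equation}\label{det}
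\det\begin{pmatrix}A&A'\\B&B'\end{pmatrix}\neq0.
\end{equation}
Let $\varphi$ and $\varphi'$ be functions on $\B(A)$ and $\B(A')$ of types $\psi$ and $\psi'$, and put $c=\E\,\varphi(B)\overline{\varphi'(B')}$.
\begin{enumerate}
\item $B$ is uniformly distributed in $\B(A)$, and $B'$ in $\B(A')$.
\item If $\psi\neq\psi'$, then $c=0$.
\item If $\psi=\psi'=1$ and $\varphi,\varphi'$ have mean zero, then $|c|\leq\rho_f\rho_{f'}\|\varphi\|\|\varphi'\|$.
\item If $\psi=\psi'\neq1$, then $|c|\leq\tau_f\tau_{f'}\|\varphi\|\|\varphi'\|$.
\end{enumerate}
\end{prop}

\begin{proof}
The column spaces of $A$ and $A'$ span $F^n$, so they meet in dimension $e=n-f-f'$. Nothing changes if we multiply $A$ and $B$ on the right by the same invertible matrix, and likewise for $A'$ and $B'$. So we may assume
$$A=\begin{pmatrix}A_1&A_0&0\end{pmatrix},\qquad A'=\begin{pmatrix}A_2&A_0&0\end{pmatrix},$$
where $A_1,A_0,A_2$ have $f',e,f$ columns and $\begin{pmatrix}A_1&A_0&A_2\end{pmatrix}$ is invertible. Write accordingly
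$$B=\begin{pmatrix}B_1&B_0&C\end{pmatrix},\qquad B'=\begin{pmatrix}B_2&B_0'&C'\end{pmatrix},\qquad D=B_0-B_0'.$$
Then $B\in\B(A)$ if and only if $C$ has rank $f$. Column operations show that (\ref{det}) holds if and only if the $n\times n$ matrix $P=\begin{pmatrix}C&D&C'\end{pmatrix}$ is invertible. Hence $B_1,B_0,B_2$ and $P$ are independent, the first three are uniformly random matrices, and $P$ is uniform in $\GL(n,F)$. This proves (1) for $B$, and by symmetry for $B'$. The distribution is invariant under $(B,B')\mapsto(B+TA,B'+TA')$, so $c=\psi(T)\overline{\psi'(T)}c$ for all $T$. This proves (2).

Now let $\psi=\psi'$ and assume, as we may, that $\varphi$ and $\varphi'$ are non-zero. The matrices $TA_1,TA_0,TA_2$ determine $T$ and can be prescribed arbitrarily. So $\psi(T)=\eta_1(TA_1)\eta(TA_0)\eta_2(TA_2)$ for suitable characters $\eta_1,\eta,\eta_2$. Since $\varphi\neq0$, we have $\psi(T)=1$ whenever $TA=0$, and thus $\eta_2=1$. Similarly $\eta_1=1$. It follows that $\varphi(B)=\eta(B_0)\gamma(C)$ and $\varphi'(B')=\eta(B_0')\gamma'(C')$ for some functions $\gamma,\gamma'$, and
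$$c=\E\,\eta(D)\gamma(C)\overline{\gamma'(C')}.$$

In case (3) we have $\eta=1$. Given their column spaces $Z$ and $Z'$, the matrices $C$ and $C'$ are independent uniformly random bases of these spaces. So we may replace $\gamma$ and $\gamma'$ by their averages over the bases of each subspace. This preserves the means and does not increase the norms, and Lemma \ref{kneser} gives (3).

In case (4) we have $\eta\neq1$, so $e\geq1$. The value $\eta(D)$ is a product of characters of the columns of $D$. Choose a column $d$ whose character $\xi$ is non-trivial, and let $Y$ be the hyperplane spanned by the other $n-1$ columns of $P$. Given those columns, $d$ is uniform in $F^n\setminus Y$. So the conditional mean of $\xi(d)$ is $-1/(Q-1)$ if $\xi$ is trivial on $Y$, and is 0 otherwise. If $\varepsilon$ is the indicator of the event that $\xi$ is trivial on $Y$, then
$$|c|\leq\frac{\E\big(\varepsilon|\gamma(C)||\gamma'(C')|\big)}{Q-1}\leq\frac{\E\big(\varepsilon|\gamma(C)|^2\big)^{1/2}\,\E\big(\varepsilon|\gamma'(C')|^2\big)^{1/2}}{Q-1}.$$
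Given $C$, the hyperplane $Y$ is uniform among the $(Q^{n-f}-1)/(Q-1)$ hyperplanes that contain the columns of $C$, and $\xi$ is trivial on at most one of them. Hence $\E(\varepsilon|\gamma(C)|^2)\leq(Q-1)\tau_f^2\|\varphi\|^2$. The same argument applies to $C'$, and (4) follows.
\end{proof}

\section{Proof of Theorem \ref{chrom}}

We will use three known results. The first two are the facts about crowns on which the induction in \cite{Luc} is based.

\begin{lemma}[{\cite[Lemma 1.3.6]{BE}, \cite[Proposition 11]{DL}}]\label{crown}
Let $G\neq1$ be a soluble group with $\frat(G)=1$. There are an irreducible $G$-module $W$, an integer $\delta\geq1$ and normal subgroups $R$ and $U$ of $G$ with the following properties: $C_G(W)=R\times U$, $U\cong_GW^\delta$, the crown $C_G(W)/R$ is complemented in $G/R$, and no proper subgroup $Y$ of $G$ satisfies $YU=YR=G$.
\end{lemma}

\begin{prop}[see {\cite[Section 3]{Luc}}]\label{matrix}
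Let $K=\langle k_1,k_2\rangle\neq1$ be a soluble group acting faithfully and irreducibly on $W$. Put $F=\End_K(W)$, identify $W$ with the space of row vectors $F^n$, and let $A_i=I_n-k_i$. Then $W^\delta\rtimes K$ is 2-generated if and only if $\delta\leq n$. If $u_1,u_2\in W^\delta$ are regarded as $\delta\times n$ matrices, then $k_1u_1$ and $k_2u_2$ generate $W^\delta\rtimes K$ if and only if
$$\ran\begin{pmatrix}A_1&A_2\\u_1&u_2\end{pmatrix}=n+\delta.$$
\end{prop}

\begin{thm}[Keller and Yang {\cite[Theorem 1.1]{KY}}]\label{orbit}
A soluble group $X$ acting faithfully and completely reducibly on a finite vector space has an orbit of size at least $|X:X'|$.
\end{thm}

The last result is needed only for the following lemma.

\begin{lemma}\label{large}
Let $K$ be a non-cyclic soluble group acting faithfully and irreducibly on a finite vector space $W$. Suppose that every chief factor of $K$ with more than one complement has order greater than $|W|/2$. Then the elements of $K$ that fix no non-zero vector are contained in a proper subgroup.
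\end{lemma}

\begin{proof}
Let $J$ be a non-cyclic quotient of $K$ of least order. If $J$ is abelian, then $J\cong C_p\times C_p$ with $p>|W|/2$. This gives $|K:K'|\geq2p>|W|$, against Theorem \ref{orbit}. So $J$ is not abelian. Its proper quotients are cyclic, so $\frat(J)=1$ and $J'$ is a minimal normal subgroup with a non-normal complement. Hence $|K':K''|\geq|J'|>|W|/2$.

By Clifford's theorem and Theorem \ref{orbit}, $K'$ has an orbit $\mathcal O$ on $W$ with $|\mathcal O|>|W|/2$. There is only one such orbit, so it is invariant under $K$ and under the map $w\mapsto-w$. It spans $W$, so $K$ acts faithfully on it. Take $v\in\mathcal O$ and let $M$ be a maximal subgroup containing the stabilizer $K_v$. Since $K=K'K_v$, the subgroup $M$ is not normal. Its conjugates complement a chief factor of order $|K:M|$, so $|K:M|>|\mathcal O|/2$. This forces $M=K_v$. Thus $K$ is primitive on $\mathcal O$, and $K=N\rtimes K_v$, where $N$ is elementary abelian of order $|\mathcal O|$ and $K_v$ acts faithfully and irreducibly on $N$.

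If $|W|$ were odd, the pairs $\{w,-w\}$ would be blocks in $\mathcal O$, giving $|\mathcal O|=|K|=2$. So the hypotheses of the lemma imply that $|W|$ is even. Then $K$ has no non-trivial normal 2-subgroup, and $|N|$ is odd. If $K_v\cong K/N$ were non-cyclic, its action on $N$ would satisfy the hypotheses of the lemma, because $|N|<|W|$. By what we have just proved $|N|$ would be even. Hence $K_v$ is cyclic, and $K_v\neq1$ because $K$ is not abelian.

If $1\neq k\in K_v$, then $C_N(k)$ is a proper $K_v$-invariant subgroup of $N$, so it is trivial, and the coset $kN$ consists of conjugates of $k$. Thus every element of $K\setminus N$ fixes a vector of $\mathcal O$.
\end{proof}

From now on $q\geq2$ is a fixed integer. A \emph{weighted graph} is a finite set $\Omega$ together with a random pair $(a,b)\in\Omega\times\Omega$, whose distribution is symmetric and such that $a$ takes every value in $\Omega$ with positive probability. Two vertices, possibly equal, are \emph{adjacent} if they form a pair of positive probability. We call $\Omega$ \emph{$q$-bounded} if
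\begin{equation}\label{bounded}
\E\,h(a)h(b)\geq-\frac1q\,\E\,h(a)^2\qquad\text{for all }h\colon\Omega\to\mathbb R.
\end{equation}
Equivalently, the eigenvalues of the self-adjoint operator $h\mapsto\E(h(b)\mid a)$ lie in $[-1/q,1]$.

For a finite set $Z$, let $\mathcal K(Z)$ be the weighted graph given by a uniformly random pair of distinct elements of $Z$. Its eigenvalues are $1$ and $-1/(|Z|-1)$, so it is $q$-bounded if $|Z|\geq q+1$. The product of two weighted graphs is defined by choosing the two pairs independently. Its eigenvalues are products of eigenvalues of the factors, so a product of $q$-bounded graphs is $q$-bounded.

The following version of Hoffman's bound allows the vertices to receive different numbers of colours.

\begin{lemma}\label{hoffman}
Let $\Omega$ be $q$-bounded, let $S\subseteq\Omega$, and let $X$ be a finite set. Suppose that a proper subset $X_a$ of $X$ is given for each $a\in S$, and that $X_a\cap X_b=\emptyset$ whenever $a,b\in S$ are adjacent. Put
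$$w_a=\left(\frac{|X_a|}{|X|-|X_a|}\right)^{1/2}\ \text{ for }a\in S,\qquad w_a=0\ \text{ for }a\notin S.$$
Then $\E\,w_aw_bh(a)h(b)\leq\frac1q\,\E\,h(a)^2$ for all $h\colon\Omega\to\mathbb R$.
\end{lemma}

\begin{proof}
If $w_a\neq0$, let $u_a\in\mathbb R^X$ be the unit vector obtained by normalizing the function $1_{X_a}-|X_a|/|X|$. Otherwise let $u_a=0$. For adjacent $a$ and $b$, disjointness gives $u_a\cdot u_b=-w_aw_b$. Apply (\ref{bounded}) to each coordinate of $a\mapsto h(a)u_a$ and add the resulting inequalities.
\end{proof}

For a group $G$, let $G^*$ be the subgroup generated by $G'$ and the $(q-1)$-th powers. A \emph{$q$-model} for $G$ consists of a $q$-bounded weighted graph $\Omega$, a subset $\Omega_0\subseteq\Omega$ and a map $g\colon\Omega\to G$ such that:
\begin{enumerate}
\item[(M1)] $\langle g(a),g(b)\rangle=G$ whenever $a$ and $b$ are adjacent;
\item[(M2)] $g(\Omega_0)\subseteq G^*$;
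\item[(M3)] the probability that $b\in\Omega_0$, given $a$, is $0$ if $a\in\Omega_0$ and $1/q$ if $a\notin\Omega_0$.
\end{enumerate}
Only (M1) is needed to bound the chromatic number; the other two conditions serve the induction. Let $\mathfrak X_q$ be the class of the 2-generated soluble groups in which every chief factor with more than one complement has order at least $q$. This class is closed under taking quotients.

\begin{prop}\label{model}
Every group in $\mathfrak X_q$ has a $q$-model.
\end{prop}

\begin{proof}
Let $G\in\mathfrak X_q$; we use induction on $|G|$. If $G=1$, take $\Omega=\mathcal K(Z)$ with $|Z|=q+1$ and let $\Omega_0$ be a single vertex. If $\frat(G)\neq1$, take a model for $G/\frat(G)$ and lift its map to $G$. Since $G^*$ maps onto $(G/\frat(G))^*$, the lift can be chosen to satisfy (M2).

So assume that $G\neq1$ and $\frat(G)=1$. Take $W,\delta,R,U$ as in Lemma \ref{crown}, and put $K=G/C_G(W)$. If $L/R$ is a complement to $C_G(W)/R$, then $G=U\rtimes L$ and $G/R\cong W^\delta\rtimes K$. By induction $L$ has a $q$-model $(\Omega,\Omega_0,g)$. By Lemma \ref{crown}, if $a,b$ are adjacent and $u,u'\in U$, then $g(a)u$ and $g(b)u'$ generate $G$ as soon as they generate $G$ modulo $R$.

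Suppose first that $K=1$. Then $G=L\times U$, $R=L$ and $U\cong C_p^\delta$ with $p$ prime and $\delta\leq2$. If $U=\langle u\rangle$, we keep $\Omega$ and $\Omega_0$, and replace $g(a)$ by $g(a)u$ for $a\notin\Omega_0$. This is a model for $G$, because no two vertices of $\Omega_0$ are adjacent. If $\delta=2$, then $p\geq q$, so $U\leq G^*$. Let $Z$ contain one generator of each of the $p+1$ subgroups of order $p$ in $U$. Then $\Omega\times\mathcal K(Z)$, the subset $\Omega_0\times Z$ and the map $(a,z)\mapsto g(a)z$ form a model for $G$.

Now suppose that $K\neq1$. Then $U\leq G'\leq G^*$. Moreover $|W|\geq q$, since $W$ has more than one complement in the quotient $W\rtimes K$ of $G$. We use the notation of Proposition \ref{matrix} and of Section \ref{linalg}; in particular $\delta\leq n$. For $a\in\Omega$, let $k_a$ be the image of $g(a)$ in $K$, and put
$$A_a=I_n-k_a,\qquad C_a=\{v\in W\mid vA_a=0\},\qquad f_a=\dim_FC_a.$$
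If $a$ and $b$ are adjacent, then $C_a\cap C_b=C_W(K)=0$, so $\ran\begin{pmatrix}A_a&A_b\end{pmatrix}=n$.

Let $\tilde\Omega=\{(a,B)\mid a\in\Omega,\ B\in\B(A_a)\}$. To choose the random pair $((a,B),(b,B'))$, first choose $(a,b)$, and then choose $(B,B')$ as in Proposition \ref{corr}, with $A=A_a$ and $A'=A_b$. Let $\tilde\Omega_0$ be the set of the pairs $(a,B)$ with $a\in\Omega_0$. Put $\tilde g(a,B)=g(a)u$, where $u\in U\cong W^\delta$ is given by the first $\delta$ rows of $B$. Then (M1) holds by Proposition \ref{matrix}, and (M2) holds because $L^*U\leq G^*$. By Proposition \ref{corr}(1), $B$ and $b$ are independent given $a$, so (M3) holds too. It remains to prove that $\tilde\Omega$ is $q$-bounded.

Write a real function $\Phi$ on $\tilde\Omega$ in the form
$$\Phi(a,B)=h(a)+\sum_\psi\varphi_{\psi,a}(B),$$
where $h(a)$ is the mean of $\Phi(a,\cdot)$, and $\varphi_{\psi,a}$ is a function on $\B(A_a)$ of type $\psi$ and mean zero. By orthogonality and by parts (1) and (2) of Proposition \ref{corr},
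$$\begin{aligned}
\E\,\Phi(a,B)^2&=\E\,h(a)^2+\sum_\psi\E\,\|\varphi_{\psi,a}\|^2,\\
\E\,\Phi(a,B)\Phi(b,B')&=\E\,h(a)h(b)+\sum_\psi\E\,\varphi_{\psi,a}(B)\overline{\varphi_{\psi,b}(B')}.
\end{aligned}$$
The function $h$ satisfies (\ref{bounded}). So it suffices to fix $\psi$, put $m(a)=\|\varphi_{\psi,a}\|$, and prove that
\begin{equation}\label{goal}
\big|\E\,\varphi_{\psi,a}(B)\overline{\varphi_{\psi,b}(B')}\big|\leq\frac1q\,\E\,m(a)^2.
\end{equation}

If $\psi=1$, then by Proposition \ref{corr}(3) the left side is at most $\E\,\rho_{f_a}\rho_{f_b}m(a)m(b)$. Apply Lemma \ref{hoffman} with $S=\{a\mid C_a\neq W\}$, $X=W\setminus\{0\}$ and $X_a=C_a\setminus\{0\}$. Here $w_a=\rho_{f_a}$ for all $a$, and (\ref{goal}) follows.

Let $\psi\neq1$. If $m(a)\neq0$, then $\psi(T)=1$ whenever $TA_a=0$, that is, whenever all the rows of $T$ lie in $C_a$. Restricting $\psi$ to the matrices supported on a suitable row gives a non-trivial character of $W$, which is trivial on all these subspaces $C_a$. Their sum is therefore contained in an $F$-hyperplane $W_0$ of $W$. Thus $m$ vanishes outside
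$$S=\{a\in\Omega\mid C_a\leq W_0\}.$$
By Proposition \ref{corr}(4), it is enough to prove that
\begin{equation}\label{goal2}
\E\,\tau_{f_a}\tau_{f_b}m(a)m(b)\leq\frac1q\,\E\,m(a)^2.
\end{equation}
For $a\in S$ we have $\tau_{f_a}^2=|C_a|/(|W|-|C_a|)$. So $\tau_{f_a}$ is the weight that Lemma \ref{hoffman} attaches to a subset of $X=W$ of size $|C_a|$. There are three cases.

\smallskip
\noindent a) $|W|-|W_0|\geq q$. The set $Z=(W\setminus W_0)\cup\{0\}$ has at least $q+1$ elements, so $\Omega\times\mathcal K(Z)$ is $q$-bounded. For $(a,z)\in S\times Z$ put $X_{(a,z)}=(C_a\setminus\{0\})\cup\{z\}$. This set has size $|C_a|$, and adjacent vertices receive disjoint sets. Lemma \ref{hoffman}, applied to the function $(a,z)\mapsto m(a)$, gives (\ref{goal2}).

\smallskip
\noindent b) $|W|-|W_0|<q$ and $K$ is cyclic. Then $n=1$ and $W_0=0$, so $|W|=q$ and $|K|$ divides $q-1$. Hence $L^*$ centralizes $W$, and $S\cap\Omega_0=\emptyset$ by (M2). Therefore
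$$2m(a)m(b)\leq m(a)^21_{\{b\notin\Omega_0\}}+m(b)^21_{\{a\notin\Omega_0\}},$$
and (M3) gives $\E\,m(a)m(b)\leq(1-1/q)\,\E\,m(a)^2$. Since $\tau_{f_a}^2=1/(q-1)$ for $a\in S$, this is (\ref{goal2}).

\smallskip
\noindent c) $|W|-|W_0|<q$ and $K$ is not cyclic. Then $q>|W|/2$ and $K\in\mathfrak X_q$, so Lemma \ref{large} applies. It shows that there are no adjacent vertices $a,b$ with $C_a=C_b=0$. Fix $z\in W\setminus W_0$ and let $a\in S$. If $C_a=0$, put $X_a=\{0\}$. Otherwise the set
$$(C_a\setminus\{0\})\cup\big(z+(C_a\setminus\{0\})\big)$$
has $2|C_a|-2\geq|C_a|$ elements, all non-zero, and we let $X_a$ be any subset of it of size $|C_a|$. Adjacent vertices of $S$ receive disjoint sets, and Lemma \ref{hoffman} gives (\ref{goal2}).
\end{proof}

\begin{rem}
Case c) does occur. An example is $G=W\rtimes K$, with $W=\mathbb F_2^3$ and $K=C_7\rtimes C_3$. This group lies in $\mathfrak X_7$, and $|W|-|W_0|=4$.
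\end{rem}

\begin{proof}[Proof of Theorem \ref{chrom}]
By (\ref{chain}) and Tomkinson's theorem, $\chi(G)\leq\sigma(G)=q+1$. For the lower bound, suppose that each vertex of $\Gamma(G)$ is given $t\geq1$ colours from a set $X$ of $k$ colours, and that adjacent vertices have no colour in common. Since $G\in\mathfrak X_q$, it has a $q$-model $(\Omega,\Omega_0,g)$ by Proposition \ref{model}. As $G$ is not cyclic, (M1) shows that $g$ maps adjacent vertices of $\Omega$ to adjacent vertices of $\Gamma(G)$. Apply Lemma \ref{hoffman} with $S=\Omega$, with $h=1$, and with $X_a$ equal to the set of colours of $g(a)$. We obtain $t/(k-t)\leq1/q$, that is, $k/t\geq q+1$. Thus the fractional chromatic number of $\Gamma(G)$ is at least $q+1$. It is at most $\chi(G)$, so both are equal to $q+1$.
\end{proof}

\end{document}
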